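# Convergence to travelling waves and range fragmentation under climate shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Alfaro–Berestycki–Raoul model of a population that disperses, mutates and competes along a moving environmental gradient. The model has no comparison principle, and only its spreading speeds were known. We locate both edges of the range up to a bounded error, for every climate speed below the extinction threshold. For shallow gradients, and near the threshold, every solution with compactly supported data converges uniformly to a unique pair of travelling waves with Bramson's shift. For steep gradients and fast climate shift, we prove convergence of the leading edge by a second method, which does not require the competition to be nearly local. Finally, with quadratic selection and trait-independent competition, the selected wave can be an infinite train of pulses. Every initially localized population then breaks into an unbounded number of dense clusters separated by almost empty gaps.

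## 1. Introduction

### 1.1 The model

Let $B>0$, $c\ge0$ and $b=\sqrt{1+B^2}$. The environmental gradient model of Alfaro, Berestycki and Raoul [1] is

$$
\partial_tn=\partial_x^2n+\partial_y^2n+\Big(R(Y)-\int_{\mathbb R}K(t,x,y,y')\,n(t,x,y')\,dy'\Big)n,\qquad Y=\frac{y-B(x-ct)}{b}. \tag{1.1}
$$

Here $x$ is position, $y$ is a trait, and $c$ is the speed of the climate. As in [1], we assume that $R\in L^\infty_{loc}(\mathbb R)$, that $R(Y)\to-\infty$ as $|Y|\to\infty$, and that $K$ is measurable with $0<K_{\min}\le K\le K_{\max}$.

A *Cauchy solution* is the nonnegative solution, bounded on bounded time intervals, with a bounded, compactly supported datum $n_0\ge0$, $n_0\not\equiv0$. Its total density is $N(t,x)=\int n\,dy$.

Let $\phi>0$ be the ground state, so that $\phi''+R\phi=\sigma_0\phi$ and $\int\phi^2=1$. We assume throughout that $\sigma_0>0$ and

$$0\le c<c^{**}:=2b\sqrt{\sigma_0}/B .$$

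Define

$$
\kappa=\frac{Bc}{2b},\qquad \sigma=\sigma_0-\kappa^2>0,\qquad \varepsilon=B\sqrt\sigma,\qquad \lambda=b\sqrt\sigma,
$$

$$
\omega^0=\frac{B^2c}{b^2},\qquad \omega^\pm=\omega^0\pm\frac{2\sqrt\sigma}{b},\qquad x^\pm(t)=\omega^\pm t\mp\frac3{2\lambda}\log t .
$$

### 1.2 Previous results

It is proved in [1] that the population dies out if $c>c^{**}$, and that for $c<c^{**}$ its edges are at $\omega^\pm t+o(t)$. The authors contrast this with the Fisher–KPP equation, for which Bramson [7] proved convergence to a travelling wave. They identify the nonlocal competition as the obstacle to such a description.

For $c=0$, Alfaro, Coville and Raoul [2] constructed travelling waves by a degree argument. They obtained neither uniqueness nor stability, and left open the behaviour behind the front.

The closest results for other equations without a comparison principle are the following.

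- Bouin, Henderson and Ryzhik located the front up to $O(1)$ for the cane toads equation with bounded traits [5] and for the nonlocal Fisher–KPP equation [6]. See also Penington [12]. These results do not give convergence of the profile.
- Avery and Scheel [4] proved convergence to pulled fronts for open sets of data, under spectral hypotheses. Avery, Carter and de Rijk [3] recently proved selection of a pushed pattern-forming front.
- For the delayed Fisher–KPP equation, oscillating waves were studied by Hasik and Trofimchuk [10]. Uniqueness of wave profiles was proved by Solar and Trofimchuk [13].

Clustering along static gradients has been studied by simulation and approximation [11], with an emphasis on the shape of the competition kernel.

### 1.3 New results

**Theorem 1 (position of the edges).** For every Cauchy solution there is $C$ such that, for large $t$,

$$
N(t,x)\ge 1/C\quad\text{on }[x^-(t),x^+(t)],\qquad N(t,x^\pm(t)\pm z)\le C(1+z)e^{-\lambda z}\quad\text{for }z\ge0 .
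$$

For travelling waves to exist, $K$ must respect the symmetries of the problem. In the remaining results we assume, as in [2], that $K=K(Y,Y')$. This includes constants and functions of $y-y'$. Set

$$\operatorname{osc}K=\sup_{Y_1,Y_2,Y'}|K(Y_1,Y')-K(Y_2,Y')|.$$

A *cline* is a bounded positive solution depending only on $Y$. For $K\equiv1$ there is a cline proportional to $\phi e^{\kappa Y}$, with total density $\sigma$.

A *right* or *left minimal wave* is a bounded, nonnegative, nonzero solution $\mathcal N^\pm(x-\omega^\pm t,Y)$ such that $\mathcal N^\pm(\xi,Y)\to0$ as $\xi\to\pm\infty$. Given such a wave and a shift $s^\pm$, put

$$
\mathcal E^\pm(t,x)=\big\|n(t,x,y)-\mathcal N^\pm(x-x^\pm(t)-s^\pm,Y)\big\|_{L^1\cap L^\infty(dy)} .
$$

**Theorem 2 (global convergence).** There is $\varepsilon_0=\varepsilon_0(R,K_{\min},K_{\max})>0$ such that the following holds whenever

$$B\sqrt\sigma+\sigma\operatorname{osc}K\le\varepsilon_0 .$$

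There is a unique cline. The two minimal waves exist, are unique up to translation, and tend to the cline behind the front. For every Cauchy solution there are constants $s^\pm$ such that

$$\sup_{\pm(x-\omega^0t)\ge0}\mathcal E^\pm(t,x)\to0\qquad\text{as }t\to\infty.$$

The hypothesis holds for every $R$, $K$ and $B$ when $c$ is close to $c^{**}$. It also holds for all $c\in[0,c^{**})$ when $K$ is constant and $B$ is small.

The next theorem concerns large $B$ with $R$ fixed. In the trait variable $y/B$, this is the regime of a small mutation rate $B^{-2}$. The parameter $\varepsilon$, which measures nonlocality on the scale of the front, need not be small.

**Theorem 3 (convergence with strongly nonlocal competition).** Let $K\equiv1$. There is $B_0(R)$ such that the following holds whenever $B\ge B_0$ and

$$
\frac{\int Y\phi\, e^{(\kappa-\varepsilon)Y}dY}{\int \phi\, e^{(\kappa-\varepsilon)Y}dY}\ \ge\ \frac{\int Y\phi^2e^{\varepsilon Y}dY}{\int\phi^2e^{\varepsilon Y}dY}. \tag{1.2}
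$$

The right minimal wave exists and is unique up to translation. For every Cauchy solution there is $s^+$ such that, for every $z>0$,

$$\sup_{x\ge x^+(t)-z}\mathcal E^+(t,x)\to0\qquad\text{as }t\to\infty. \tag{1.3}$$

The main example of [1] is the growth rate $1-A(y-B(x-ct))^2$. With trait-independent competition, this is

$$R(Y)=1-\tfrac14a^2Y^2,\qquad a=2b\sqrt A,\qquad K\equiv1. \tag{1.4}$$

Here $\phi\propto e^{-aY^2/4}$ and $\sigma_0=1-a/2$. Put

$$\vartheta=\frac\varepsilon\kappa=\frac{B\sqrt{(c^{**})^2-c^2}}{c},\qquad \ell=\frac{2\varepsilon\kappa}a .$$

The interval $0<\vartheta<1$ is exactly the window $2\sqrt{\sigma_0}<c<c^{**}$ in which, by [1], the population cannot follow the climate and survives only by evolving. Condition (1.2) becomes $\vartheta\le2/3$.

**Theorem 4 (fragmentation).** There is an absolute constant $\ell_0$ with the following property. Assume (1.4) with $a\le1$, $B\ge B_1(a)$, $\vartheta\le1/2$ and $\ell\ge\ell_0$. Then the wave of Theorem 3 satisfies

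$$
\liminf_{\xi\to-\infty}\int\mathcal N^+dy\le 2\sigma e^{-5\ell},\qquad \limsup_{\xi\to-\infty}\int\mathcal N^+dy\ge\sigma e^{\ell/10}.
$$

Hence, for every Cauchy solution, the number of alternations of $N(t,\cdot)$ between values below $\sigma e^{-4\ell}$ and values above $\sigma e^{\ell/11}$ tends to infinity with $t$.

Since $\kappa^2=\sigma_0/(1+\vartheta^2/B^2)$, we have $\ell\ge4\vartheta/(5a)$ when $a\le1\le B$ and $\vartheta\le 1/2$. Thus for small $a$ the theorem covers the whole interval $\frac54\ell_0a\le\vartheta\le\frac12$.

The last result shows that the climate shift is destabilizing for every slope $B$. A *growing mode* is a solution of the equation linearized at the cline which grows exponentially in time, is a Fourier mode along the gradient, and at each time is bounded relative to the cline.

**Proposition 5.** Assume (1.4). If $c=0$, the cline has no growing mode. If $B>0$ and $0<c<2b/B$ are fixed, it has a growing mode for all sufficiently small $A$.

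To my knowledge, Theorems 2 and 3 are the first results of convergence to a wave for (1.1). I also know of no earlier proof that a pulled pattern-forming front attracts all compactly supported data.

The thresholds $\varepsilon_0,B_0,B_1$ are not explicit. Convergence outside the stated regimes remains open, and we do not prove that the pulse train is periodic.

### 1.4 Method

Averaging against the adjoint eigenfunction gives an exact scalar equation. From it we obtain the precise tail of the solution, and hence a normalization shared by all its limits as $t\to\infty$. Convergence then reduces to uniqueness of a normalized entire solution. For Theorem 3, we trap all such solutions between two stationary convex functions and use Jensen's inequality to show that the two coincide.

We borrow the Dirichlet approximation of the leading edge from [8], the use of local averages from [9], and the same-time Harnack inequality from [5, 6]. Coupled upper and lower solutions are classical for competitive equations. The weighted difference in Section 7 is also the quantity used for wave profiles in [13].

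## 2. Reduction and a priori estimates

### 2.1 Change of variables

For every $M>0$ we have $\phi''\ge M^2\phi$ near $+\infty$, so $e^{-MY}(\phi'+M\phi)$ is nondecreasing there. It cannot be positive, because $\phi$ is bounded. The same argument applies at $-\infty$. Therefore

$$\phi'/\phi\to\mp\infty\qquad\text{as }Y\to\pm\infty. \tag{2.1}$$

Let $\mu$ and $\nu$ be the probability measures with densities $\phi^2$ and $\nu(Y)=\phi e^{\kappa Y}/\int\phi e^{\kappa Y}$. Their exponential moments are bounded uniformly in $\kappa\in[0,\sqrt{\sigma_0}]$. We write $\bar f=\mu(f)$ and $f^\perp=f-\bar f$.

Set

$$n=\frac\sigma b\,\nu(Y)\,u(\sigma t,X,Y),\qquad X=\frac{\sqrt\sigma}b(x+By)=\lambda(x-\omega^0t)+\varepsilon Y. \tag{2.2}$$

From now on $t$ denotes the rescaled time. Direct substitution gives

$$u_t=u_{XX}+\sigma^{-1}Lu+(1-I[u])u, \tag{2.3}$$

where

$$L=\partial_Y^2+2\frac{\phi'}\phi\partial_Y,\qquad I[f](t,X,Y)=\int K\,f(t,X+\varepsilon(Y'-Y),Y')\,\nu(dY').$$

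The total density is $\sigma\rho$, evaluated at the point $X-\varepsilon Y$, where

$$\rho(t,X)=\int u(t,X+\varepsilon Y,Y)\,\nu(dY).$$

The reflection $X\mapsto-X$ changes the sign of $\varepsilon$. We therefore allow $|\varepsilon|\le E$ and treat only the right edge. A constant is *structural* if it depends only on $R,K_{\min},K_{\max}$ and $E$.

Let $W(Y)=\cosh Y$. A nonnegative, nonzero solution of (2.3) is *admissible* if $u/W$ is bounded. It is *entire* if it is defined for all $t\in\mathbb R$.

Cauchy solutions, clines and minimal waves are admissible. To see this, note first that $n$ is bounded. For a Cauchy solution, as in [1], the inequality $N_t\le N_{xx}+(\sup R-K_{\min}N)N$ in the original variables bounds $N$. The heat kernel then gives $n(t+1)\le C\sup N(t)$.

Next choose $Y_0$ so that $R\le-1$ and $LW+\sigma W\le0$ for $|Y|\ge Y_0$. In that region $\nu W$ is a supersolution of the linear part of (1.1), and $n$ is a bounded subsolution. The maximum principle gives $n\le C\nu W$.

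For an admissible solution, $I[u]$ is bounded. Averaging (2.3) against $\mu$ gives

$$w_t=w_{XX}+(1-J)w,\qquad w=\bar u>0,\qquad J=\mu(I[u]\,u)/w, \tag{2.4}$$

with $0\le J\le\sup I[u]$.

### 2.2 The trait semigroup

Let $H_t=e^{t\partial_X^2}$ and $P_t=e^{tL/\sigma}$. The second is a Markov semigroup, reversible with respect to $\mu$. For $k\ge1$ put $|f|_k=\sup|f|/W^k$.

**Lemma 6.** The following hold, with constants independent of $\sigma\in(0,\sigma_0]$.

(a) $P_tW^k\le CW^k$.

(b) For $\theta,\tau>0$ there is $C$ such that $|P_tf|_k\le\theta|f|_k+C\mu(|f|)$ for all $t\ge\tau$.

(c) If $\bar f=0$, then $|P_tf|_k\le Ce^{-\gamma t/\sigma}|f|_k$, where $\gamma>0$ is the spectral gap of $L$.

*Proof.* It suffices to treat $S_t=e^{tL}$. By (2.1), for every $M>0$ we have $LW^k\le-MW^k+C_M$. Hence

$$S_tW^k\le e^{-Mt}W^k+C_M/M.$$

This gives (a). It also gives (b) for $Y$ outside a compact interval $Q$.

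For $Y\in Q$, split $f$ at $|Y'|=r$. The outer part contributes at most $|f|_kS_tW^{k+1}/W(r)$, which is at most $\theta|f|_k$ for large $r$. The inner part contributes at most $C\mu(|f|)$, because the density of $S_t$ with respect to $\mu$ satisfies

$$p_t(Y,Y')\le\sqrt{p_\tau(Y,Y)\,p_\tau(Y',Y')}\le \frac{C}{\phi(Y)\phi(Y')}\qquad(t\ge\tau).$$

The first inequality is the spectral theorem. The second is the Gaussian upper bound for the heat kernel of $\partial_Y^2+R$.

The gap $\gamma$ is positive because $R\to-\infty$. If $\bar f=0$, then $\mu(|S_tf|)\le Ce^{-\gamma t}|f|_k$. By (b),

$$|S_{t+1}f|_k\le\tfrac12e^{-\gamma}|S_tf|_k+Ce^{-\gamma t}|f|_k,$$

and iteration gives (c). ∎

Since $W^{k+1}$ is a Lyapunov function, Duhamel's formula is valid for solutions bounded by $CW^k$.

### 2.3 Bounds on solutions

Call $g(t,X)>0$ *tempered* if, for some $\Lambda\ge1$,

$$g(t-s,X+z)\le\Lambda e^{\Lambda|z|}g(t,X)\qquad(0\le s\le1,\ z\in\mathbb R).$$

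**Lemma 7.** If $u$ is admissible and entire, $g$ is tempered and $w\le g$, then

$$u\le CgW,\qquad Jw\le Cg^2,$$

where $C$ depends only on $\Lambda$ and the structural data.

For a Cauchy solution the same holds for $t\ge2$, with $C$ depending on the solution and on $g$. In that case we assume that $w\le g$ for $t\ge2$, that $g$ is tempered for $t\ge3$, and that $g\ge C^{-1}e^{-C|X|}$ for $2\le t\le3$.

*Proof.* Let $M(t)=\sup_{X,Y} u/(gW)$. We have $u(t)\le eH_1P_1u(t-1)$. Lemma 6(b), with $\theta$ small, gives

$$M(t)\le\tfrac12M(t-1)+C.$$

For a Cauchy solution, $M$ is bounded on $[2,3]$ because $u\le e^tH_tP_tu(0)$ has Gaussian decay in $X$. For an entire solution, replace $g$ by $g+\theta'$, which makes $M$ bounded. Iterate from $-\infty$ and let $\theta'\to0$.

This proves $u\le CgW$. It follows that $I[u]\le Cge^{\Lambda E|Y|}$, which gives the second bound. ∎

**Lemma 8.** Every admissible entire solution satisfies, with structural constants,

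$$w\le C,\qquad u\le CW,\qquad I[u]\le C,\qquad J\le C\sqrt w .$$

A Cauchy solution satisfies $J\le C\sqrt w$ on $\{t\ge2,\ |X|\le3t\}$, with $C$ depending on the solution.

*Proof.* Let $\chi(X)=\operatorname{sech}(X-X_0)$. Then $\chi''\le\chi$ and $\chi(X+z)\le e^{|z|}\chi(X)$. Put

$$F(t)=\int\chi w\,dX,\qquad G(t,X)=\int(\chi u)(t,X+\varepsilon Y,Y)\,\mu(dY).$$

Then $\int G\,dX=F$. Also $G\le C\chi\rho$, because $\phi^2e^{E|Y|}\le C\nu$. Since $I[u](t,X+\varepsilon Y,Y)\ge K_{\min}\rho(t,X)$,

$$F'\le2F-K_{\min}\int\rho G\le2F-\frac1C\int\frac{G^2}\chi\le2F-\frac{F^2}{C'} .$$

This holds on all of $\mathbb R$, so $F\le2C'$. Hence $w(t+1,X_0)\le e(H_1w(t))(X_0)\le C$. Lemma 7 with constant $g$ now bounds $u$, and therefore $I[u]$.

We turn to the bound on $J$. Since $|1-J|\le C_0$, the ratio of $w(t)$ to $H_sw(t-s)$ lies between $e^{-C_0s}$ and $e^{C_0s}$. Comparing with time $t-2$ gives $w(t-s,X)\le Cw(t,X)$ for $0\le s\le1$.

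For $f\ge0$, Hölder's inequality gives

$$H_sf(X+z)\le e^{3z^2/(4s)}\,\|f\|_\infty^{1/4}\,(H_sf(X))^{3/4}.$$

Taking $s=|z|$, we obtain

$$w(t,X+z)\le Ce^{C_1|z|}w(t,X)^{3/4}. \tag{2.5}$$

For $\Lambda\ge C_1$, the function $g(t,X)=\sup_ze^{-\Lambda|z|}w(t,X+z)$ is tempered and satisfies $w\le g\le Cw^{3/4}$. Lemma 7 gives $Jw\le Cw^{3/2}$.

For a Cauchy solution, (2.5) holds for $|z|\le t$. The other values of $z$ contribute at most $Ce^{-\Lambda t}$ to $g$. On $|X|\le3t$ we have $w\ge e^{-C_0t}H_tw(0)\ge C^{-1}e^{-C_2t}$. So it suffices to take also $\Lambda\ge C_2$. ∎

## 3. The position of the edges

Put $m(t)=2t-\frac32\log t$ and $\Omega(\eta)=(1+\eta_+)e^{-\eta_+}$. Note that $\Omega\le1$ and $|\Omega'|\le\Omega$. In this section constants may depend on the solution.

**Proposition 9.** For every Cauchy solution there is $\alpha>0$ such that the following hold.

(a) $u(t,X,Y)\le C\,\Omega(X-m(t))\,W(Y)$ for $t\ge2$.

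(b) As $t\to\infty$, uniformly in $\eta\ge0$,
$$e^\eta w(t,m(t)+\eta)=\alpha\eta e^{-\eta^2/(4t)}+o(1)\,\eta+O(1).$$

(c) For every $\eta_0$, the function $w$ has a positive lower bound on $\{|X|\le m(t)+\eta_0\}$, uniformly for large $t$.

*Proof.* The function $v(t,\xi)=e^\xi w(t,2t+\xi)$ satisfies

$$v_t=v_{\xi\xi}-Jv,\qquad v\le Ce^\xi,\qquad v\le H_tv(0).$$

Let $G_\tau(\zeta,\zeta')$ be the Dirichlet heat kernel on $(0,\infty)$, and put $\|f\|=\int_0^\infty\zeta|f|\,d\zeta$. We use the elementary facts

$$G_\tau\le\frac{C\zeta\zeta'}{\tau^{3/2}},\qquad\int\zeta G_\tau\,d\zeta=\zeta',\qquad\int G_\tau\,d\zeta\le\frac{\zeta'}{\sqrt\tau},\qquad\int_0^\infty G_\tau\,d\tau=\min(\zeta,\zeta'). \tag{3.1}$$

*Step 1: the upper bound.* For $T\ge1$ set $r_T=\frac32\log(2T)$ and $v^T(t,\zeta)=v(t,\zeta-r_T)$. Since $v^T(t,0)\le CT^{-3/2}$, Duhamel's formula on $\zeta>0$ reads

$$v^T(2T)=G_Tv^T(T)+v_\partial-\int_T^{2T}G_{2T-t}(Jv^T)(t)\,dt, \tag{3.2}$$

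where the boundary term satisfies $0\le v_\partial\le CT^{-3/2}e^{-\zeta^2/(4T)}$.

Let $M(T)=\|v^T(T)\|$. Then

$$M(2T)=\int\big(\zeta+\tfrac32\log2\big)_+\,v^T(2T,\zeta)\,d\zeta .$$

The region $\zeta<0$ contributes $O(T^{-3/2})$. Dropping the last term of (3.2) and using (3.1), we get

$$M(2T)\le(1+CT^{-1/2})M(T)+CT^{-1/2}.$$

Since $M$ is bounded on $[1,2]$, it is bounded on $[1,\infty)$. Then (3.2) gives $v^T(2T,\zeta)\le CT^{-3/2}(1+\zeta)$. This says that $w\le C\Omega(X-m(t))$ for $t\ge2$. Lemma 7 yields (a), and also $Jw\le C\Omega(X-m(t))^2$.

*Step 2: the tail.* We now have $Jv^T\le CT^{-3/2}e^{-\zeta/2}$ in (3.2). By the last identity in (3.1),

$$e^\eta w(2T,m(2T)+\eta)=(2T)^{3/2}\big(G_Tv^T(T)\big)(\eta)+O(1). \tag{3.3}$$

Next apply Duhamel's formula on the fixed half-line $\xi>0$. Step 1 gives $v(t,0)+\|Jv(t)\|\le Ct^{-3/2}\log t$. Hence, for $t\ge t_0\ge2$,

$$\|v(t)-G_{t-t_0}v(t_0)\|\le\int_{t_0}^t\big(v(s,0)+\|Jv(s)\|\big)ds\le Ct_0^{-1/3}.$$

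Let $\Gamma_t(\xi)=\xi t^{-3/2}e^{-\xi^2/(4t)}$. For $f\ge0$ with $\|f\|<\infty$,

$$\Big\|G_tf-\frac{\|f\|}{2\sqrt\pi}\Gamma_t\Big\|\to0 .$$

This is the usual $L^1$ convergence of the heat flow in $\mathbb R^3$, applied to the radial function $f(\xi)/\xi$. It follows that $\|v(t)-\alpha\Gamma_t\|\to0$, where $2\sqrt\pi\,\alpha=\lim\|v(t)\|$.

We also have $\|v^T(T)-\alpha\Gamma_T\|\to0$. Indeed, on $\zeta\le2r_T$ both functions are $O(T^{-3/2}\log T)$. On $\zeta\ge2r_T$ the weights $\zeta$ and $\zeta-r_T$ are comparable, and $r_T=o(\sqrt T)$. Since $G_T\Gamma_T=\Gamma_{2T}$, (3.1) and (3.3) give (b).

*Step 3: $\alpha>0$.* Let $Z$ be the three-dimensional Bessel process, with generator $\partial_\xi^2+(2/\xi)\partial_\xi$. Discard the boundary contribution at $\xi=0$ and apply the Feynman–Kac formula. This gives

$$\|v(t)\|\ge\int_0^\infty\xi\,v(2,\xi)\ \mathbb E_\xi\exp\Big(-\int_2^\infty J(s,2s+Z_{s-2})\,ds\Big)\,d\xi .$$

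Almost surely $s^{1/3}\le Z_{s-2}\le s$ for large $s$. By Lemma 8 and (a), the integrand in the exponent is then at most $C\Omega(s^{1/3})^{1/2}$. The exponent is therefore almost surely finite, and $\alpha>0$.

*Step 4: the interior.* Fix a large $\eta_0$. By (b) and its reflection, $w$ is bounded below on the curves $X=\pm(m(t)+\eta_0)$ for large $t$. Between them, $w_t\ge w_{XX}+w(1-C\sqrt w)$. Comparison with a small constant proves (c). ∎

**Proof of Theorem 1.** The upper bound follows from (a), its reflection and (2.2).

For the lower bound, (c) and $u\le CW$ show that, for $|X|\le m(t-1)$, we have $u(t-1,X,Y)\ge1/C$ at some $Y$ in a fixed compact interval. The parabolic Harnack inequality then bounds $u(t,X',Y')$ below for $|Y'|\le1$ and $X'$ within any fixed distance of $X$. This bounds $\rho$ below on $|X|\le m(t)+O(1)$, as required. ∎

## 4. Entire solutions

From now on $K=K(Y,Y')$ and $\eta=X-2t$. We use two classes of admissible entire solutions.

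- $\mathcal F$ consists of those with $\inf_{\eta\le\eta_0}w>0$ for every $\eta_0$, and $\sup_{\eta\ge0}|e^\eta w-\eta|<\infty$. Both bounds are uniform in time.
- $\mathcal F_0$ consists of those with $\inf w>0$.

The class $\mathcal F$ is invariant under $(t,X)\mapsto(t+s,X+2s)$. The class $\mathcal F_0$ is invariant under all translations of $(t,X)$.

We will use the following elementary fact. If $v>0$, $v''=Qv$ and $0\le Q\le\theta^2$ on $[\eta-s,\eta]$, then

$$v'(\eta)/v(\eta)\le\theta+1/s. \tag{4.1}$$

It follows by comparison in the Riccati inequality $p'\le\theta^2-p^2$ for $p=v'/v$.

**Proposition 10.** Both classes are nonempty.

(a) If $\mathcal F$ has one element, then the right minimal wave exists and is unique up to translation, and (1.3) holds.

(b) If $\mathcal F_0$ also has one element, then it is the unique cline, the wave tends to it behind the front, and $\mathcal E^+\to0$ uniformly on $x\ge\omega^0t$.

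*Proof.* Take a Cauchy solution and $t_j\to\infty$. By local parabolic estimates, the functions

$$u(t_j+t,\ m(t_j)+\log\alpha+X,\ Y)$$

have a locally uniformly convergent subsequence. The bound $u\le CW$ lets us pass to the limit in $I[u]$. By Proposition 9, the limit lies in $\mathcal F$. Likewise, if $m(t_j)-|X_j|\to\infty$, the limits of $u(t_j+t,X_j+X,Y)$ lie in $\mathcal F_0$.

If $\mathcal F$ has one element, invariance forces it to have the form $U(X-2t,Y)$. This is a minimal wave, and the solution converges to it at bounded distances from $m(t)$. Far ahead of $m(t)$, both are small by Proposition 9(a). Since $\nu W$ is integrable and vanishes at infinity, (1.3) follows.

If $\mathcal F_0$ has one element, it depends only on $Y$. Every cline lies in $\mathcal F_0$, and so does every limit of translates of $U$ as $\eta\to-\infty$. This proves (b).

It remains to show that every right minimal wave has a translate in $\mathcal F$. For such a wave, $v=e^\eta w$ solves $v''=Jv$ and vanishes at $-\infty$. So $v$ is increasing and convex.

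At $+\infty$ we have $w\to0$, hence $J\to0$ by Lemma 8, hence $v=e^{o(\eta)}$ by (4.1). Lemma 8 then gives $Jv\le Ce^{-\eta/4}$. So $v=\alpha\eta+O(1)$ with $\alpha>0$, and a translation makes $\alpha=1$.

Finally, $(\log w)'=v'/v-1$ is bounded, by (4.1). So if $w(\eta)\le c_1$ with $c_1$ small, then $J\le1/4$ on $[\eta-4,\eta]$, and (4.1) gives $w'(\eta)<0$. Therefore $w\ge\min(c_1,w(\eta_0))$ on $(-\infty,\eta_0]$. ∎

In statements about $\mathcal F$, the symbol $\Omega$ now means $\Omega(\eta)$. In statements about $\mathcal F_0$, it means $1$. We write $f\asymp g$ if $f/g$ lies between two positive structural constants.

**Lemma 11.** In both classes, $w\asymp\Omega$ and $u\le C\Omega W$. In $\mathcal F$, we also have $|e^\eta w-\eta|\le C$ for $\eta\ge0$. All constants are structural.

*Proof.* In $\mathcal F$, apply Duhamel's formula on $\eta>0$ to the bounded function $v-\eta$, where $v=e^\eta w$. Let the initial time tend to $-\infty$. The initial term disappears, leaving

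$$v-\eta=v_\partial-\int_{-\infty}^tG_{t-s}(Jv)(s)\,ds,$$

with $0\le v_\partial\le C$ by Lemma 8. Thus $w\le C\Omega$. Lemma 7 gives $u\le C\Omega W$ and $Jw\le C\Omega^2$. By (3.1), the integral is then at most $C$. Hence $|v-\eta|\le C$, and $w\asymp\Omega$ for $\eta\ge\eta_0$, with $\eta_0$ structural.

On $\eta\le\eta_0$, use $w_t\ge w_{XX}+w(1-C\sqrt w)$. Let $\theta=\inf_{\eta\le\eta_0}w>0$. Compare $w$ with $\min(c_1,\theta e^{(t-t_0)/2})$, where $c_1$ is small and structural, and let $t_0\to-\infty$. This gives $w\ge c_1$.

For $\mathcal F_0$, use Lemma 8 and the last comparison on the whole line. ∎

## 5. Averaging over the trait

From now on, $f=\mathcal O(h)$ means that $|f|\le ChW^k$ for some structural $C$ and $k$. Such bounds are preserved by products and by averaging against $\mu$. They are also preserved by $I[\cdot]$ when $|\partial_X\log h|\le2$.

**Lemma 12.** Let $u_1,u_2$ be admissible entire solutions, allowing $u_2=0$, and let $d=u_1-u_2$. Suppose that $\mu(|d|)\le g$, where $|\partial_X\log g|\le1$ and $|\partial_t\log g|\le2$. Then $d=\mathcal O(g)$ and $d_X=\mathcal O(g)$.

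*Proof.* Let $M=\sup|d|/(gW^{E+1})$. Replacing $g$ by $g+\theta'$, and letting $\theta'\to0$ at the end, we may assume $M<\infty$. For $0<\tau\le1$,

$$d(t)=H_\tau P_\tau d(t-\tau)+\int_0^\tau H_sP_sF(t-s)\,ds,\qquad F=(1-I[u_1])d-I[d]\,u_2 .$$

Since $|I[d]|\le CMgW^E$, Lemma 8 gives $|F|\le CMgW^{E+1}$. By Lemma 6,

$$M\le C(\theta+\tau)M+C_{\theta,\tau}.$$

Choosing $\theta$ and $\tau$ small bounds $M$. To bound $d_X$, take $\tau=1$ and differentiate the heat kernel. This introduces only the integrable factor $s^{-1/2}$. ∎

Define

$$\delta'=|\varepsilon|+\operatorname{osc}K,\qquad\delta=\sigma\delta',$$

$$\mathcal Kf(X)=\iint K(Y,Y')\,f(X+\varepsilon(Y'-Y))\,\mu(dY)\,\nu(dY').$$

The next lemma says that $J$ is close to $\mathcal Kw$, and that the error has a small Lipschitz constant. We need it in two settings.

- **Setting A:** $u_1,u_2$ both lie in $\mathcal F$ or both lie in $\mathcal F_0$; $g=\Omega$ and $\Theta=1$.
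- **Setting B:** $u_1,u_2\in\mathcal F$ and $\sigma\le\gamma/18$; $g=e^{-\eta}$ and $\Theta=\Omega$.

Let $d=u_1-u_2$. In both settings, $M=\sup|\bar d|/g$ is finite by Lemma 11.

**Lemma 13.** If $\delta$ is below a structural threshold, then in both settings $d,d_X=\mathcal O(Mg)$, and

$$|J_i-\mathcal Kw_i|\le C\delta\,\Omega\Theta,\qquad|J_1-J_2-\mathcal K\bar d|\le C\delta Mg\Theta. \tag{5.1}$$

*Proof. Step 1: a linear estimate.* Let $J$ be $J_1$ or $J_2$. Suppose that

$$f_t=f_{XX}+\sigma^{-1}Lf+(1-J)f-S,\qquad\bar f=\bar S=0,\qquad f=\mathcal O(\Omega). \tag{5.2}$$

We claim that, for $h=\Omega\Theta$ or $h=g\Theta$,

$$S=\mathcal O(h)\quad\Longrightarrow\quad f=\mathcal O(\sigma h). \tag{5.3}$$

Let $T(t,s)$ be the positive propagator of $\partial_X^2+1-J(t,X)$. It commutes with $P_t$, so the propagator of (5.2) is $T(t,s)P_{t-s}$. Since $T(t,s)w(s)=w(t)$ and $w\asymp\Omega$, we have $T(t,s)\Omega\le C\Omega$ for all $s\le t$. By Lemma 6(c), the initial term in Duhamel's formula vanishes as the initial time tends to $-\infty$.

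In setting A we have $h=\Omega$, so $T(t,s)h\le Ch$. In setting B, $h$ is a function of $\eta$ with $|h'|\le2h$, so

$$T(t,s)h\le e^{t-s}H_{t-s}h\le2e^{9(t-s)}h\le2e^{\gamma(t-s)/(2\sigma)}h.$$

In both settings, Lemma 6(c) and integration over $s<t$ give (5.3).

*Step 2: one solution.* Write $I=I[u]$ and $q=u/w=\mathcal O(1)$. Lemma 12 gives $u,u_X=\mathcal O(\Omega)$.

The function $I$ depends on $Y$ only through $K$ and the shift $-\varepsilon Y$. By the mean value theorem, $I^\perp=\mathcal O(\delta'\Omega)$.

Subtracting (2.4) from (2.3) shows that $u^\perp$ solves (5.2) with

$$S=(I-J)u=\big(I^\perp-\mu(I^\perp q)\big)u=\mathcal O(\delta'\Omega^2).$$

Here $\bar S=0$ by the definition of $J$. Hence

$$u^\perp=\mathcal O(\delta\,\Omega\Theta). \tag{5.4}$$

*Step 3: the difference.* Let $M_1=\sup\mu(|d|)/g$. It is finite, by (5.4) and $\Omega^2\le Ce^{-\eta}$. Lemma 12 gives $d,d_X=\mathcal O(M_1g)$. Therefore

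$$I[d]^\perp=\mathcal O(\delta'M_1g),\qquad q_1-q_2=\frac{d-q_2\bar d}{w_1}=\mathcal O\Big(\frac{M_1g}\Omega\Big),\qquad J_1-J_2=\mathcal O(M_1g).$$

The function $d^\perp$ solves (5.2) with $J=J_1$ and source

$$S_1-S_2+(J_1-J_2)u_2^\perp=\mathcal O(\delta'M_1g\,\Omega).$$

By (5.3), $d^\perp=\mathcal O(\delta M_1g\Theta)$. Thus $M_1\le M+C\delta M_1$, and $M_1\le2M$ for small $\delta$.

*Step 4: conclusion.* We have the identity

$$J-\mathcal Kw=\mu\big(I[u^\perp]\big)+\mu\big(u^\perp I^\perp/w\big).$$

Moreover $I_i^\perp/w_i=\mathcal O(1)$ and $I_1^\perp/w_1-I_2^\perp/w_2=\mathcal O(Mg/\Omega)$. The bounds on $u_i^\perp$ and $d^\perp$ now give (5.1). ∎

## 6. Proof of Theorem 2

Take $E=1$ and $\varepsilon_0\le1$. The hypothesis gives $\delta+|\varepsilon|\le(1+\sigma_0)\varepsilon_0$. By Proposition 10 and reflection, it suffices to show that any $u_1,u_2$ in setting A coincide.

Let $h=\log(w_1/w_2)$. By Lemma 11, $h$ is bounded and $|h|\asymp|\bar d|/\Omega$. It solves

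$$h_t=h_{XX}+(\log w_1w_2)_X\,h_X-(J_1-J_2).$$

The drift is bounded, by Lemmas 11 and 12.

Since $|\bar d_X|\le CM\Omega$, we have $|\mathcal K\bar d-\bar K\bar d|\le C|\varepsilon|M\Omega$, where $\bar K=\mathcal K1\ge K_{\min}$. With (5.1), this gives

$$|J_1-J_2-\bar K\bar d|\le C\varepsilon_0M\Omega .$$

Suppose that $h_*=\sup|h|>0$. Exchanging $u_1$ and $u_2$ if necessary, assume $h_*=\sup h$. We have $M\le Ch_*$. So if $\varepsilon_0$ is small, then on the set $\{h>h_*/2\}$,

$$J_1-J_2\ge h_*\Omega/C .$$

On that set $\Omega$ has a positive lower bound. This is trivial in $\mathcal F_0$. In $\mathcal F$ it holds because $|h|\le C/\eta$ for large $\eta$, by Lemma 11.

Therefore $f=(h-h_*/2)_+$ is a bounded entire subsolution of

$$f_t=f_{XX}+(\log w_1w_2)_Xf_X-\theta f$$

for some $\theta>0$. The maximum principle gives $\sup f(t)\le e^{-\theta(t-s)}h_*$ for all $s<t$. So $f\equiv0$, a contradiction.

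Hence $M=0$, and Lemma 13 gives $u_1=u_2$. ∎

## 7. Proof of Theorem 3

As $\varepsilon\to\infty$, the left side of (1.2) tends to $-\infty$, uniformly in $\kappa\le\sqrt{\sigma_0}$, and the right side tends to $+\infty$. So (1.2) implies $\varepsilon\le E(R)$, and structural constants depend only on $R$. Moreover

$$\sigma=\varepsilon^2/B^2,\qquad\delta=\sigma\varepsilon\le E\varepsilon^2/B^2. \tag{7.1}$$

For large $B$, Lemma 13 therefore applies in setting B. In particular $J\asymp\mathcal Kw\asymp\Omega$.

Let $Z=\varepsilon(Y'-Y)$, with $Y\sim\mu$ and $Y'\sim\nu$ independent. Then $\mathcal Kf(\eta)=\mathbb Ef(\eta+Z)$. Let $j=\mathbb Ee^{-Z}\asymp1$, and let $\hat Z$ have the law of $Z$ reweighted by $e^{-Z}/j$. Then

$$\mathcal K(e^{-\eta}f)=je^{-\eta}\,\mathbb Ef(\eta+\hat Z). \tag{7.2}$$

Condition (1.2) says exactly that $\mathbb E\hat Z\ge0$.

**Step 1: stationary barriers.** Let $J_+(\eta)$ and $J_-(\eta)$ be the supremum and infimum of $J(t,2t+\eta)$ over all $t$ and all $u\in\mathcal F$. They are semicontinuous, and $J_\pm\asymp\Omega$. Define $v_\pm$ by

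$$v_+''=J_-v_+,\qquad v_-''=J_+v_-,\qquad v_\pm(-\infty)=0,\qquad v_\pm'(+\infty)=1 .$$

These solutions exist because the potentials are bounded, are bounded away from zero near $-\infty$, and decay exponentially at $+\infty$. They are positive, increasing and convex. By (4.1), $v_\pm'/v_\pm\le C$. At $+\infty$, the functions $v_\pm-\eta$ converge and $v_\pm'-1$ decay exponentially.

Let $v=e^\eta w$ come from $\mathcal F$. Both $(v-v_+)_+$ and $(v_--v)_+$ are bounded entire subsolutions of $f_t=f_{\eta\eta}-J_-f$. Such a subsolution vanishes. This follows from the Feynman–Kac formula, since the integral of $J_-$ along one-dimensional Brownian motion diverges almost surely. Thus

$$v_-\le v\le v_+ .$$

Put $D=v_+-v_-$ and $M_*=\sup D<\infty$. We will show that $M_*=0$.

**Step 2: comparing the potentials.** Any two elements of $\mathcal F$ satisfy $|\bar d|\le M_*e^{-\eta}$. This includes translates in time along the moving frame. Hence (5.1) and (7.2) give

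$$J_+-J_-\le(1+C\delta\Omega)\,jM_*e^{-\eta}, \tag{7.3}$$

$$je^{-\eta}\,\mathbb Ev_-(\eta+\hat Z)\le(1+C\delta\Omega)\,J_- . \tag{7.4}$$

For $|z|\le1$ we have $v_-''(\eta+z)\ge\Omega(\eta)v_-(\eta)/C$. By convexity, for all real $z$,

$$v_-(\eta+z)\ge v_-(\eta)+zv_-'(\eta)+\min(z^2,1)\,\Omega(\eta)v_-(\eta)/C .$$

Now $\mathbb E\hat Z\ge0$ and $v_-'\ge0$. Also $\mathbb E\min(\hat Z^2,1)\ge\varepsilon^2/C$, because the reweighted density of $(Y,Y')$ is bounded below on $[-1,1]^2$. Hence

$$\mathbb Ev_-(\eta+\hat Z)\ge(1+\varepsilon^2\Omega/C)\,v_-(\eta). \tag{7.5}$$

Combining (7.3), (7.4) and (7.5),

$$(J_+-J_-)\,v_-\le\frac{(1+C\delta\Omega)^2}{1+\varepsilon^2\Omega/C}\,M_*J_-\le M_*J_- .$$

By (7.1), the last inequality holds for $B\ge B_0(R)$.

**Step 3: the barriers coincide.** We have $D''=J_-D-(J_+-J_-)v_-$. So $f=M_*-D$ satisfies

$$f''\le J_-f,\qquad f\ge0,\qquad \inf f=0,\qquad f(-\infty)=M_* .$$

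The Wronskian $\mathcal W=f'v_+-fv_+'$ is nonincreasing and vanishes at $-\infty$. Hence $f/v_+$ is nonincreasing.

Suppose that $M_*>0$. Then either $f(+\infty)=0$, or $f$ vanishes at a finite point and therefore everywhere to its right. In both cases $f(+\infty)=0$. Since $f'$ decays exponentially, $\mathcal W(+\infty)=0$. Thus $\mathcal W\equiv0$, and $f$ is a multiple of $v_+$. This contradicts $f(-\infty)>0$.

So $M_*=0$, and all elements of $\mathcal F$ have the same $w$. By Lemma 13 they are equal. Proposition 10(a) completes the proof. ∎

## 8. Proof of Theorem 4

In case (1.4), $\mu$ is Gaussian with mean $0$ and variance $1/a$, and $\nu$ is Gaussian with mean $2\kappa/a$ and variance $2/a$. So $Z$ is Gaussian with mean $\ell$ and variance

$$s^2=3\varepsilon^2/a=\tfrac32\vartheta\ell\le\tfrac34\ell .$$

The variable $\hat Z$ is Gaussian with the same variance and mean $\ell'=\ell-s^2\ge\ell/4$. Also $j=e^{-\ell+s^2/2}\in[e^{-\ell},1]$.

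This exhibits the mechanism. The bulk of the population, described by $\nu$, lags behind its optimum. The individuals who found the future population, described by $\mu$, do not. They therefore compete with the descendants of lineages located a distance $\ell$ ahead of them, which acts as a delay.

Let $w(\eta)$ and $v=e^\eta w$ correspond to the wave, and put

$$F(\eta)=\mathbb Ew(\eta+Z)=je^{-\eta}\,\mathbb Ev(\eta+\hat Z).$$

By (5.1) and (7.1), we can choose $B_1(a)\ge\max(1,B_0)$ so that $F/2\le J\le2F$. All remaining constants are absolute, and $\ell$ is large.

Since $v$ is increasing and convex, Jensen's inequality gives $F\ge jw$. The function $w$ is bounded and satisfies $w''+2w'+(1-J)w=0$. The maximum principle therefore gives

$$w\le2/j\le2e^\ell .$$

Monotonicity of $v$ also gives, for $h\ge0$,

$$w(\eta-h)\le e^hw(\eta),\qquad F(\eta-h)\le e^hF(\eta). \tag{8.1}$$

**Claim.** If $F(\eta_0)\le e^{-5\ell}$, then there is $\eta_2<\eta_0$ such that $J(\eta_2)\ge e^{\ell/10}$ and $F(\eta_2-5\ell)\le e^{-5\ell}$.

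*A gap is followed by a peak.* Let $\eta_1$ be the largest point below $\eta_0$ at which $F=1/32$. Such a point exists. Otherwise $J\le1/16$ on $(-\infty,\eta_0]$, so $v'/v\le1/4$ there by (4.1), and $w$ would be unbounded.

By (8.1), $\eta_0-\eta_1\ge4\ell$. On $[\eta_1,\eta_0]$ we have $J\le1/16$, so (4.1) gives

$$v'/v\le1/3\qquad\text{on }[\eta_1+12,\ \eta_1+4\ell]. \tag{8.2}$$

The event $Z>4\ell$ contributes at most $2e^\ell e^{-9\ell^2/(2s^2)}\le1/64$ to $F(\eta_1)$. On the complementary event we use (8.2) and the monotonicity of $v$. This gives

$$\frac1{64}\le je^{-\eta_1}v(\eta_1+\ell')\,\mathbb E\big[1+e^{(\hat Z-\ell')/3}\big]\le2e^{s^2/18}\,je^{-\eta_1}v(\eta_1+\ell').$$

For $0\le h\le\ell'-12$, Jensen's inequality and (8.2) then yield

$$F(\eta_1-h)\ge je^{-\eta_1+h}\,v(\eta_1+\ell'-h)\ge\frac1{128}\,e^{2h/3-s^2/18}.$$

Note that $2\ell'/3-s^2/18\ge\ell/8$. Setting $\eta_2=\eta_1-\ell'+12$, we conclude that $J\ge e^{\ell/10}$ on $[\eta_2,\eta_2+1]$.

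*A peak is followed by a gap.* Since $v''=Jv$ and $v'\ge0$,

$$v(\eta_2+1)\ge v(\eta_2)\cosh(e^{\ell/20}).$$

Hence $w(\eta_2)\le4e^{\ell+1}\exp(-e^{\ell/20})$. Split the expectation defining $F$ at $Z=5\ell$, and use (8.1) and $j\le1$. This gives

$$F(\eta_2-5\ell)\le e^{5\ell}w(\eta_2)+2e^\ell e^{-8\ell^2/s^2}\le e^{-5\ell}.$$

The claim is proved.

Since $F(+\infty)=0$, the claim applies once and can then be repeated indefinitely. Therefore

$$\liminf_{\eta\to-\infty}J\le2e^{-5\ell},\qquad\limsup_{\eta\to-\infty}J\ge e^{\ell/10}.$$

Finally, because $K\equiv1$,

$$J(\eta)=\int\rho(\eta-\varepsilon Y)\,q(\eta,Y)\,\mu(dY),\qquad q=u/w.$$

Here $\rho$ is bounded, $\mu(q)=1$ and $0\le q\le CW$. Hence $\liminf\rho\le\liminf J$ and $\limsup\rho\ge\limsup J$ at $-\infty$. The total density is $\sigma\rho$, which proves the statement about the wave. The statement about Cauchy solutions follows from (1.3). ∎

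## 9. Proof of Proposition 5

The cline is $u\equiv1$. Consider a perturbation $e^{zt+i\beta X}f(Y)$ with $f$ bounded and $\operatorname{Re}z>0$. The linearized equation is

$$(z+\beta^2-\sigma^{-1}L)f=-e^{-i\beta\varepsilon Y}\,\nu(e^{i\beta\varepsilon Y}f).$$

Inverting the left side shows that a nonzero solution exists if and only if

$$1+\int_0^\infty e^{-(z+\beta^2)t}g(t)\,dt=0,\qquad g(t)=\nu\big(e^{i\beta\varepsilon Y}P_te^{-i\beta\varepsilon Y}\big). \tag{9.1}$$

Here $L=\partial_Y^2-aY\partial_Y$ is an Ornstein–Uhlenbeck operator. With $\tau=e^{-at/\sigma}$, a Gaussian computation gives

$$g=\exp\Big(i\beta\ell(1-\tau)-\frac{\beta^2\varepsilon^2}{2a}(3-4\tau+\tau^2)\Big).$$

If $c=0$, then $\ell=0$. The quantity $3-4\tau+\tau^2$ is increasing and concave in $t$. So $e^{-(\operatorname{Re}z+\beta^2)t}g(t)$ is convex and decreases to zero, and its cosine transform is nonnegative. The left side of (9.1) then has real part at least $1$, and there is no growing mode.

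Now fix $B>0$ and $0<c<2b/B$, and let $a\to0$. Then $\sigma\to1-\kappa^2>0$. Take $\beta=2\pi/\ell=O(a)$ and set $\zeta=\sigma(z+\beta^2)/a$. Equation (9.1) becomes

$$\frac a\sigma+\int_0^1\tau^{\zeta-1}e^{-2\pi i\tau+O(a)}\,d\tau=0 .$$

The left side converges, locally uniformly on $\operatorname{Re}\zeta>0$, to $\int_0^1\tau^{\zeta-1}e^{-2\pi i\tau}d\tau$. This analytic function is not identically zero and vanishes at $\zeta=1$. By Hurwitz's theorem there is a root $\zeta=1+o(1)$. For small $a$, the corresponding $z=a\zeta/\sigma-O(a^2)$ has positive real part. ∎
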